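\documentclass[10pt,pre,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ave}[1]{\left\langle #1 \right\rangle}
\newcommand{\pv}{\mathrm{p.v.}\!\int}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact two-cluster states and their continuous bifurcation in a Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Comment \cite{TPL} and the Reply \cite{Reply} disagree on the bifurcation of a bimodal homogeneous state reported in \cite{YB}. The Reply argues that an oscillating two-cluster state, with zero mean magnetization, branches off continuously at the critical coupling $K^{\rm c}$. Its evidence consists of finite-time simulations and approximate constructions. We prove that two-cluster states exist as exact time-periodic solutions of the Vlasov equation for every $K$ slightly above $K^{\rm c}$, and that they obey the trapping scaling with an explicit prefactor. We also prove that small states of this class have the energy of the homogeneous state only when $K>K^{\rm c}$. The hypotheses are verified analytically for the parameters under dispute.

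\vspace*{1em}
(1) We first define the states. The Vlasov equation is
\begin{equation}
 \partial_t f+p\,\partial_q f-\partial_qV\,\partial_pf=0,\qquad
 V=\iint\phi(q-q')f(q',p',t)\,dq'dp',\qquad
 \phi(q)=-\sum_{k=1}^{N}K_k\cos kq ,
 \label{eq:Vlasov}
\end{equation}
with $q\in\mathbb T=\mathbb R/2\pi\mathbb Z$. The bifurcation parameter is $K=K_1$, and $M_x+iM_y=\iint e^{iq}f\,dq\,dp$. The reference state $F(p)\ge0$ is an even Schwartz function with $2\pi\int F\,dp=1$. The function
\[
 h(c)=-\pi\,\pv\frac{F'(p)}{p-c}\,dp
\]
is smooth and even, and vanishes at infinity. We assume the following.
\begin{itemize}
\item[(H1)] For some $p_*>0$ we have $F'(p_*)=0$, $F''(p_*)<0$ and $h(p_*)>0$. We put $K^{\rm c}=1/h(p_*)$.
\item[(H2)] At $K=K^{\rm c}$ we have $K_kh(np_*/k)\ne1$ for all $1\le k\le N$ and $n\ge0$ such that $n=0$ or $n+k$ is even, except $(k,n)=(1,1)$.
\end{itemize}
Only finitely many of the conditions (H2) are nontrivial. Set
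\[
 \kappa=K/K^{\rm c}-1,\qquad a=K^{\rm c}h'(p_*),\qquad b=-\pi^2K^{\rm c}F''(p_*)>0 .
\]
The spectral function $1+K\pi\int F'(p)(p-i\lambda)^{-1}dp$ takes the boundary value $1-Kh(c)+i\pi^2KF'(c)$ at $i\lambda=c$. For small $\kappa>0$ there is therefore a conjugate pair of unstable eigenvalues, with
\begin{equation}
 {\rm Re}\,\lambda=\frac{b\kappa}{a^2+b^2}+O(\kappa^2),\qquad
 |{\rm Im}\,\lambda|=p_*-\frac{a\kappa}{a^2+b^2}+O(\kappa^2).
 \label{eq:lambda}
\end{equation}

We look for solutions that are $2\pi$-periodic in $\tau=\omega t$, with $\Delta=\omega-p_*$ small. Consider small real potentials
\[
 V(q,\tau)=\sum_{1\le|k|\le N}\ \sum_{n\in\mathbb Z}V_{kn}e^{i(kq-n\tau)},\qquad \|V\|=\sum|V_{kn}| .
\]
The same Fourier convention is used for all functions. Let $(q_s,p_s,\tau_s)$, with $\tau_s=\tau+\omega s$, be the orbit of the Hamiltonian $p^2/2+V$ that starts at $(q,p,\tau)$. This flow preserves $dz=dq\,dp\,d\tau/2\pi$. Put
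\[
 F_T(q,p,\tau)=\frac1{2T}\int_{-T}^{T}F(p_s)\,ds .
\]
A \emph{mixed distribution} for $(V,\omega)$ is a weak-$*$ limit $f$ in $L^\infty$ of averages $F_{T_j}$ computed with $(V_j,\omega_j)$, where $T_j\to\infty$, $\|V_j-V\|\to0$ and $\omega_j\to\omega$. It is \emph{self-consistent} if
\begin{equation}
 G_{kn}:=V_{kn}+\pi K_{|k|}\rho_{kn}=0\quad(1\le|k|\le N,\ n\in\mathbb Z),\qquad \rho_{kn}=\int f_{kn}(p)\,dp .
 \label{eq:G}
\end{equation}
When $V_j=V$ does not depend on $\tau$, this is the self-consistent equation of \cite{YB}, in which $F$ is averaged over the orbits of the final potential.

We call $V$ \emph{symmetric} if it is even in $q$, even in $\tau$, and invariant under $(q,\tau)\mapsto(q+\pi,\tau+\pi)$. In that case $F_T$ is invariant under the three maps that send $(q,p,\tau)$ to $(-q,-p,\tau)$, $(q,-p,-\tau)$ and $(q+\pi,p,\tau+\pi)$, so its density is symmetric too. A \emph{standing state} is a self-consistent mixed distribution with symmetric $V_j$ and with $V\ne0$.

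Two constants of the pendulum $P^2/2-\cos\vartheta$ will appear. With $\ave{\cdot}$ the time average over the orbit through $(\vartheta,P)$, they are
\[
 A=\frac1{2\pi}\iint\ave{\cos\vartheta}^2d\vartheta\,dP,\qquad
 B=\frac1{2\pi}\iint(P-\ave P)^2\,d\vartheta\,dP .
\]
Both are positive. Both are finite, since $\ave{\cos\vartheta}=O(P^{-2})$ and $P-\ave P=O(P^{-1})$ for large $|P|$.

\vspace*{1em}
(2) Under (H1) and (H2) we prove three theorems. The first gives existence.

\begin{theorem}\label{th:exist}
Fix $C_0>0$. For every $(K,\omega)$ close enough to $(K^{\rm c},p_*)$ with $\kappa+a\Delta>(|\kappa|+|\Delta|)/C_0$, there is a standing state of frequency $\omega$ with
\[
 \|V+2\delta^2\cos q\cos\tau\|=o(\delta^2),\qquad \delta=\frac{\pi(\kappa+a\Delta)}{2Ab}\,[1+o(1)] .
\]
In particular, for every $K>K^{\rm c}$ close enough to $K^{\rm c}$ there is a standing state whose frequency is exactly $\omega=|{\rm Im}\,\lambda|$ and for which, uniformly in $t\in\mathbb R$,
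\begin{equation}
 M_x(t)=\frac{\pi^2}{2A^2K^{\rm c}}\,({\rm Re}\,\lambda)^2\,[\cos\omega t+o(1)] .
 \label{eq:trapping}
\end{equation}
\end{theorem}

The second shows that every small standing state is a two-cluster solution.

\begin{theorem}\label{th:shape}
Consider standing states with $\|V\|+|\kappa|+|\Delta|\to0$. After a shift of $\tau$ by $\pi$ if necessary, $V_{11}=-\delta^2/2$ with $\delta>0$, and the following hold.
\begin{itemize}
\item[(a)] The function $f(q,p,\omega t)$ is a weak solution of \eqref{eq:Vlasov} for all $t$, transported by the flow of the smooth potential $V$. It has unit mass and zero momentum, and $0\le f\le\max F$. Moreover $\|f-F\|_\infty\to0$, and $\iint\Phi(f)\le\iint\Phi(F)$ for every convex $\Phi\ge0$ with $\Phi(0)=0$.
\item[(b)] We have $M_y=0$, $M_x(t+\pi/\omega)=-M_x(t)$, and $M_x(t)=(2\delta^2/K)\cos\omega t+o(\delta^{7/2})$.
\item[(c)] For each sign, a set of particles of mass at least $[16F(p_*)-o(1)]\delta$ satisfies $|q(t)\mp\omega t|<\pi$ for all $t$, where $q(t)$ is lifted to $\mathbb R$.
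\item[(d)] The nonlinear dispersion relation is $\kappa+a\Delta=(2Ab/\pi)\,\delta+o(\delta+|\Delta|)$.
\end{itemize}
In the same limit, a self-consistent mixed distribution whose potential does not depend on $\tau$ has $V=0$.
\end{theorem}

Theorem \ref{th:exist} leaves the frequency free. Energy conservation fixes it, and also fixes the direction of the bifurcation. Put
\[
 \xi=\frac{\pi(1+2p_*a)}{4Bp_*b},\qquad \Gamma=\frac{2Ab}{\pi}+a\xi .
\]

\begin{theorem}\label{th:energy}
Assume also that $\Gamma>0$, which holds if $a\ge0$. For every $K>K^{\rm c}$ close enough to $K^{\rm c}$ there is a standing state with exactly the energy of $F$, and with $\|V\|=O(\kappa^2)$ and $\Delta=O(\kappa)$. Conversely, every standing state with the energy of $F$ and with $\|V\|+|\kappa|+|\Delta|$ small enough has $K>K^{\rm c}$ and
\[
 M_x(t)=\frac{2\kappa^2}{K^{\rm c}\Gamma^2}\,[\cos\omega t+o(1)],\qquad \omega=p_*-\frac{\xi}{\Gamma}\,\kappa+o(\kappa).
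\]
\end{theorem}

\vspace*{1em}
(3) Several ingredients have a history. Two-cluster states were built by approximate superposition of traveling waves in \cite{BuchananDorning,BY09,YYY}; see also \cite{LD}. The trapping scaling was derived by formal expansions \cite{Crawford,BMT}. Averaging $F$ over the orbits of a single wave goes back to \cite{ONeil,Dewar}, and Theorem \ref{th:shape}(d) is a two-wave version of the frequency shift of \cite{Dewar,MO} and of the stationary expansion in \cite{YB}. The pendulum constants are known: Eq.~(1.28) of \cite{BGHP} gives $A\simeq0.823$ and $B\simeq3.086$. These values are not used below.

Among rigorous results, \cite{BGHP} treats small states that are stationary in some moving frame, so that particle motion is integrable. Fixed points and invariant tori were applied to externally forced Vlasov equations in \cite{Bessi}. The closest multi-wave result is \cite{FR}, which constructs quasi-periodic Vlasov--Poisson solutions near a waterbag, for a Cantor set of parameters. There the equilibrium is flat at the phase velocities, and left- and right-moving waves must have different wave numbers.

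We know of no earlier exact construction of counter-propagating trapped clusters near a smooth equilibrium. The difficulty is that motion in two waves is not integrable, so infinite-time averages need not depend continuously on $V$. We confine all orbits, including chaotic ones, between invariant curves in point (4). This determines the density and energy of \emph{every} mixed distribution to sufficient accuracy in points (5)--(7). A topological argument then solves \eqref{eq:G} in point (8).

\vspace*{1em}
(4) We use Moser's small twist theorem \cite{Moser} in the following form \cite{Ortega}. There is an integer $\ell$, and for each compact interval $\mathcal J$ of positive length a number $\eta_0>0$, with this property. Let
\begin{equation}
 (\theta,y)\mapsto\big(\theta+\alpha+\gamma[y+u_1(\theta,y)],\ y+\gamma u_2(\theta,y)\big),\qquad \alpha\in\mathbb R,\quad 0<\gamma<1,
 \label{eq:twist}
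\end{equation}
be a smooth embedding of $\mathbb T\times\mathcal J$ under which every noncontractible simple closed curve meets its image. If $\|u_1\|_{C^\ell}+\|u_2\|_{C^\ell}<\eta_0$, then the map has a noncontractible invariant curve. The number $\eta_0$ is independent of $\alpha$ and $\gamma$. Period maps of Hamiltonian flows have the required intersection property. All Hamiltonians below are continuous in $\tau$ and smooth in the other variables.

\begin{lemma}\label{lem:barrier}
There is $\eta_1>0$ such that the following holds for all small $\gamma$ and all $I_0$. Let $R(\theta,I,\tau)$ be $2\pi$-periodic in $\theta$ and $\tau$, and suppose that on $|I-I_0|\le4\gamma$
\[
 |\partial_\theta^i(\gamma\partial_I)^jR|\le\eta_1\gamma^2\qquad(2\le i+j\le\ell+2).
\]
Then an orbit of $I^2/2+R$ that starts at $I=I_0$ stays in $|I-I_0|<3\gamma$ for all times.
\end{lemma}

\begin{proof}
Put $I=I_0+\gamma y$. Periodicity bounds $R_\theta$ in terms of $R_{\theta\theta}$. Hence
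\[
 \dot\theta=I_0+R_I(0,I_0,\tau)+\gamma[y+O(\eta_1)],\qquad \dot y=\gamma\,O(\eta_1),
\]
with errors measured in $C^{\ell+1}$ in $(\theta,y)$. The first two terms of $\dot\theta$ only translate $\theta$. The period map thus has the form \eqref{eq:twist}, with twist $2\pi\gamma/\omega$ and $u_1,u_2=O(\eta_1)$. It has invariant curves in $1\le y\le2$ and in $-2\le y\le-1$. An orbit cannot cross the surfaces that these curves sweep out.
\end{proof}

Write $V=U+W$, where $U$ collects the harmonics with $n=\pm k$. We say that $V$ has \emph{size} $(\delta,\mu)$ if
\[
 \|V\|<3\delta^2,\qquad \|W\|<\mu,\qquad \delta^{7/2}\le\mu\le3\delta^2 .
\]
With $Q=(2N)!$, define
\[
 v(p)=\min\{1,|p-\omega|,|p+\omega|\},\qquad
 u(p)=\min\{1,{\rm dist}(p,\omega\mathbb Z/Q)\},\qquad
 d(p)=\sup_{q,\tau,s}|p_s-p| .
\]
Note that $u\le v$.

\begin{lemma}\label{lem:disp}
There are constants $C$ and $C_1$ such that, if $V$ has size $(\delta,\mu)$ with $\delta$ small,
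\begin{equation}
 d(p)\le C\min\{\delta,\ \delta^2/v+\sqrt\mu\}.
 \label{eq:d}
\end{equation}
If moreover $\mu=\delta^{7/2}$ and $u\ge C_1\delta$, then for all $s$
\begin{equation}
 p_s-p=\zeta(q_s,\tau_s)-\zeta(q,\tau)+O(\delta^3/u^2),\qquad
 \zeta(q,\tau)=-\sum_{n=\pm k}\frac{V_{kn}e^{i(kq-n\tau)}}{p-n\omega/k},
 \label{eq:zeta}
\end{equation}
where $p$ in $\zeta$ is the initial momentum.
\end{lemma}

\begin{proof}
Lemma \ref{lem:barrier} with $R=V$ and $\gamma=C\delta$ gives $d=O(\delta)$. This proves \eqref{eq:d} for $v\le C_1\delta$.

Otherwise we use canonical changes $p=I+\sigma_q$, $\theta=q+\sigma_I$ generated by $\sigma(q,I,\tau)$. The new Hamiltonian is $I^2/2+R$, with
\[
 R=V+\mathcal D\sigma+\sigma_q^2/2,\qquad \mathcal D=I\partial_q+\omega\partial_\tau .
\]
Work within $v/2$ of the initial momentum, and solve $\mathcal D\sigma=-U$ by Fourier series. All divisors are at least $v/2$. So $\sigma=O(\delta^2/v)$, and the same bound holds after applying any fixed number of the operators $\partial_q$ and $v\partial_I$. For large $C_1$ the derivative $\sigma_{qI}$ is small, and the change is a diffeomorphism. We obtain
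\begin{equation}
 R=W(q,\tau)+\sigma_q^2/2=O(\mu+\delta^4/v^2),
 \label{eq:R}
\end{equation}
again with scaled derivatives. Take $\gamma=C(\sqrt\mu+\delta^2/v)$ with $C$ large, and then $C_1$ so large that $\gamma\le v/16$. Lemma \ref{lem:barrier} and the bound $p-I=O(\delta^2/v)$ give \eqref{eq:d}.

For \eqref{eq:zeta}, work within $u/2$ of the initial momentum. Take $\sigma=\sigma_1+\sigma_2$ with
\[
 \mathcal D\sigma_1=-V,\qquad \mathcal D\sigma_2=\bar R-\sigma_{1,q}^2/2,
\]
where $\bar R(I,\tau)$ is the $q$-average of $\sigma_{1,q}^2/2$. Only wave numbers $1\le|k|\le2N$ occur, so all divisors are at least $u/2$. Hence, with derivatives $\partial_q$ and $u\partial_I$,
\[
 \sigma_1=O(\delta^2/u),\qquad \sigma_2=O(\delta^4/u^3),\qquad \bar R=O(\delta^4/u^2),\qquad R=\bar R+O(\delta^6/u^4).
\]
Take $\gamma=C\delta^3/u^2$. The term $\bar R$ does not depend on $\theta$, and $(\gamma\partial_I)^j\bar R=O(\gamma^2\delta^4/u^4)$ for $j\ge2$. Lemma \ref{lem:barrier} applies when $C$, and then $C_1$, are large. So $I$ varies by $O(\delta^3/u^2)$. In $p_s=I+\sigma_q$ we now drop $\sigma_2$, drop the part of $\sigma_1$ due to $W$, and replace $I$ by the initial momentum inside $\sigma_{1,q}$. The error is $O(\delta^4/u^3+\mu/u)=O(\delta^3/u^2)$.
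\end{proof}

The next lemma describes orbits inside a resonance.

\begin{lemma}\label{lem:ave}
Consider a sequence of Hamiltonians $\gamma[P^2/2+Z(\vartheta,P,\tau)]$ with $\gamma\to0$, which are $2\pi$-periodic in $\vartheta$ and $2\pi Q$-periodic in $\tau$. Suppose that on compact sets the $(\vartheta,P)$-derivatives of $Z$ of each order are uniformly bounded, and that the $\tau$-average of $Z$ tends to a trigonometric polynomial $Y(\vartheta)$. Then, for almost every initial $(\vartheta,P)$ and every initial $\tau$, the orbit stays for all times within $o(1)$ of the orbit of $P^2/2+Y$ through $(\vartheta,P)$. If $\gamma T\to\infty$, the average over $|s|\le T$ of a continuous function $\psi(P_s)$ tends to its average $\ave\psi_Y$ over that limit orbit.
\end{lemma}

\begin{proof}
Almost every orbit of $P^2/2+Y$ is periodic, with a period whose derivative in the energy $E$ is nonzero. Indeed, for rotations the period $\int d\vartheta/\sqrt{2(E-Y)}$ has negative derivative. Librations form finitely many families. On each family the period is analytic in $E$ and diverges at the upper end, where the orbit approaches an equilibrium. Its derivative therefore has only isolated zeros.

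Near such an orbit, use the angle variable and the frequency $y$ as coordinates. Let $X$ be the limit vector field and $\gamma'=2\pi Q\gamma/\omega$. The period map equals ${\rm id}+\gamma'X+o(\gamma')$ in $C^\ell$. It thus has the form \eqref{eq:twist} with $u_1,u_2\to0$. Eventually it has invariant curves on both sides of the limit orbit, as close to it as we wish. This proves the first claim.

Now cut $[-T,T]$ into windows whose length is the limit period divided by $\gamma$. On each window the iterates of the period map form a consistent Euler scheme for $X$, started within $o(1)$ of the limit orbit. Each window average is therefore $\ave\psi_Y+o(1)$, uniformly over the windows. The one incomplete window is negligible.
\end{proof}

\vspace*{1em}
(5) Let $f$ be any mixed distribution for a potential of size $(\delta,\mu)$, not necessarily self-consistent, and put $g=f-F$. By \eqref{eq:d}, for every $m$,
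\begin{equation}
 |g|\le C_m(1+|p|)^{-m}\min\{\delta,\ \delta^2/v+\sqrt\mu\}.
 \label{eq:g}
\end{equation}
The approximants $F_{T_j}$ obey the same bound, so all their moments converge to those of $f$. The deviation from linear response is
\begin{equation}
 r_{kn}=\rho_{kn}+\frac{h(n\omega/k)}{\pi}V_{kn},\qquad\text{so that}\qquad
 G_{kn}=[1-K_{|k|}h(n\omega/k)]V_{kn}+\pi K_{|k|}r_{kn}.
 \label{eq:r}
\end{equation}
It suffices to consider $k\ge1$.

We prove each estimate along an arbitrary sequence with $\delta\to0$ and $\Delta\to0$, passing to subsequences when needed. This makes the estimates uniform. Each estimate concerns one number for each member of the sequence, and that number is the limit of its values on the approximants. We may therefore assume that $f=F_T$, with $T$ as large as we please for each member. Since
\begin{equation}
 (\omega\partial_\tau+p\partial_q-V_q\partial_p)F_T=[F(p_T)-F(p_{-T})]/2T,
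 \label{eq:inv}
\end{equation}
we treat $f$ as invariant and omit terms of order $1/T$.

With $c=n\omega/k$, invariance reads $ik(p-c)g_{kn}=ikV_{kn}F'+\partial_p(V_qg)_{kn}$. For any smooth cutoff $\psi$ equal to $1$ near $c$, it follows that
\begin{equation}
 r_{kn}=\int\psi\,g_{kn}\,dp-V_{kn}\,\pv\frac{\psi F'}{p-c}\,dp
 +\frac ik\int(V_qg)_{kn}\,\partial_p\frac{1-\psi}{p-c}\,dp .
 \label{eq:split}
\end{equation}
Fix a smooth even function $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Below, $L\ge1$ is fixed while $\delta\to0$, and is sent to infinity afterwards. Constants in terms written $O(\cdot/L)$ do not depend on $L$.

\begin{proposition}\label{pr:off}
We have $\sup_{n\ne\pm k}(1+n^2)|r_{kn}|=o(\mu)$.
\end{proposition}

\begin{proof}
We may suppose that $k$ is fixed, and that either $n$ is fixed or $|n|\to\infty$. Note that $|c\mp\omega|\ge\omega/N$ and $\delta^2\le\delta^{1/4}\sqrt\mu$. Take $\psi(p)=\chi(8N(p-c)/p_*)$. Then
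\[
 \Big|\partial_p\frac{1-\psi}{p-c}\Big|\le C\,\frac{1+p^2}{1+n^2}.
\]
By \eqref{eq:g}, the last term of \eqref{eq:split} is at most $C\delta^2(\delta^2|\log\delta|+\sqrt\mu)/(1+n^2)=o(\mu)/(1+n^2)$.

The other two terms involve $F$ only near $c$. Every bound on them below therefore carries a further factor $(1+|n|)^{-3}$, which we do not write. Near the support of $\psi$, use the coordinates $(\theta,I)$ of \eqref{eq:R}. They differ from $(q,p)$ by $O(\delta^2)$, and $R=W(\theta,\tau)+O(\delta^{1/2}\mu)$ together with its $(\theta,I)$-derivatives. Put $\tilde g=f-F(I)$. Then
\[
 \tilde g=O(\sqrt\mu),\qquad g=\tilde g-F'(p)\sigma_q(q,p,\tau)+O(\delta^4).
\]
The function $\sigma_q$ has no $(k,n)$ harmonic, and the change of variables preserves area. Hence
\[
 \int\psi\,g_{kn}\,dp=\int\psi(I)\,\tilde g_{kn}(I)\,dI+O(\delta^2\sqrt\mu),
\]
where $\tilde g_{kn}$ is computed in the new coordinates. The error is $o(\mu)$. Invariance now reads
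\[
 ik(I-c)\tilde g_{kn}=ikR_{kn}F'-ik(R_I\tilde g)_{kn}+\partial_I(R_\theta\tilde g)_{kn}.
\]
Let $\psi_1(I)=\chi((I-c)/(L\sqrt\mu))$. Multiply by $(\psi-\psi_1)/[ik(I-c)]$ and integrate. The last term gives $O(\mu/L)$ after integration by parts. The terms containing $R_I$ or $R-W$ give $O(\delta^{1/2}\mu|\log\mu|)=o(\mu)$. Also $\pv\psi_1F'(I)(I-c)^{-1}dI=O(L\sqrt\mu)$. The first two terms of \eqref{eq:split} therefore sum to
\begin{equation}
 \int\psi_1\,\tilde g_{kn}\,dI+O(\mu/L)+o(\mu).
 \label{eq:core}
\end{equation}
For $L=1$ this is $O(\mu)$. With the unwritten factor, this settles the case $|n|\to\infty$.

For fixed $n$, put $\vartheta=\theta-n\tau/k$ and $I=c+\sqrt\mu\,P$. Lemma \ref{lem:ave} applies with $\gamma=\sqrt\mu$ and $Z=R/\mu$. Indeed, at fixed $\vartheta$ the $\tau$-averages of $W/\mu$ are bounded trigonometric polynomials of degree at most $N$, so they converge along a subsequence to some $Y$. Since $p-I=o(\sqrt\mu)$ along the orbits, we get
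\[
 \tilde g/\sqrt\mu\ \to\ F'(np_*/k)\,(\ave P_Y-P)
\]
boundedly and almost everywhere. This limit is odd in $P$, whereas $\psi_1$ is even. The integral in \eqref{eq:core} is thus $o(\mu)$. Let $L\to\infty$.
\end{proof}

\vspace*{1em}
(6) We turn to the harmonics that travel with the clusters. Put $\varepsilon=\delta+|\Delta|$ and $F''_*=F''(p_*)$.

\begin{proposition}\label{pr:diag}
If $V$ has size $(\delta,\delta^{7/2})$, then $r_{kk}=O(\delta^2\varepsilon)$. If moreover
\begin{equation}
 \|V+2\delta^2\cos q\cos\tau\|=o(\delta^2),
 \label{eq:main}
\end{equation}
then $r_{11}=AF''_*\delta^3+o(\delta^2\varepsilon)$.
\end{proposition}

\begin{proof}
Use \eqref{eq:split} with $c=\omega$ and $\psi=\chi((p-\omega)/(L\delta))$. Since $F'(p_*)=0$, we have $|g|\le Cd(p)(\varepsilon+|p-\omega|)$. Near $\omega$, use $d\le C\delta$ in the term containing $\varepsilon$, and $d\le C(\delta^2/v+\delta^{7/4})$ in the other term. Away from $\omega$, use \eqref{eq:g}. The last term of \eqref{eq:split} is then at most
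\[
 C\delta^2\int_{|p-\omega|>L\delta}\frac{\sup_{q,\tau}|g|}{(p-\omega)^2}\,dp
 =O(\delta^2\varepsilon/L)+O(\delta^{15/4}|\log\delta|).
\]
For $L=1$ the first two terms of \eqref{eq:split} are $O(\delta^2\varepsilon)$ and $O(\delta^3)$. This proves the first claim.

Under \eqref{eq:main}, put $\vartheta=q-\tau$ and $p=\omega+\delta P$. Lemma \ref{lem:ave} applies with $\gamma=\delta$, $Z=V/\delta^2$ and $Y=-\cos\vartheta$. Conservation of the pendulum energy gives $(\ave{P^2}-P^2)/2=\ave{\cos\vartheta}-\cos\vartheta$. Taylor's formula then yields
\[
 g=F''_*\,\delta\,\big[\Delta(\ave P-P)+\delta(\ave{\cos\vartheta}-\cos\vartheta)\big]+o(\delta\varepsilon)
\]
in $L^1$ on $|P|\le2L$. The term containing $\Delta$ is odd in $P$ and does not contribute to \eqref{eq:split}. The term $-\cos\vartheta$ contributes $-\frac12F''_*\delta^3\int\chi(P/L)\,dP$, which cancels the principal value term up to $o(\delta^3)$. What remains is
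\[
 \frac{F''_*\delta^3}{2\pi}\iint\chi(P/L)\ave{\cos\vartheta}\cos\vartheta\,d\vartheta\,dP .
\]
As $L\to\infty$ the integral tends to $\iint\ave{\cos\vartheta}^2d\vartheta\,dP=2\pi A$.
\end{proof}

When $V_{11}=-\delta^2/2$ and $\kappa\to0$, Proposition \ref{pr:diag} and \eqref{eq:r} give
\begin{equation}
 -2G_{11}/\delta^2=(2Ab/\pi)\,\delta-\kappa-a\Delta+o(\varepsilon).
 \label{eq:G11}
\end{equation}

\vspace*{1em}
(7) Define
\[
 \mathcal E=\frac12\int p^2g\,dz+\frac12\int Vf\,dz .
\]
For a self-consistent $f$ this is the time average of its energy, minus the energy of $F$.

\begin{proposition}\label{pr:energy}
Suppose that the $V_j$ are symmetric, and that $V$ has size $(\delta,\delta^{7/2})$ and satisfies \eqref{eq:main}. Then
\begin{equation}
 \frac{\pi K^{\rm c}}{4Bp_*b}\,\frac{\mathcal E}{\delta^3}=\Delta+\xi\delta+o(\varepsilon).
 \label{eq:E}
\end{equation}
\end{proposition}

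\begin{proof}
By Propositions \ref{pr:off} and \ref{pr:diag}, the potential part is
\begin{equation}
 \pi\sum V_{kn}\rho_{kn}=-\delta^4h(p_*)+o(\delta^3\varepsilon).
 \label{eq:Epot}
\end{equation}
Let a bar denote the average over $|s|\le T$. The flow preserves $dz$ and the time window is symmetric. The kinetic part therefore equals
\[
 -\frac12\int\overline{(p_s-p)^2\,w(p,p_s)}\,dz,\qquad
 w(p,p')=\frac{p+p'}2\,\frac{F(p')-F(p)}{p'-p}.
\]
Take $L\ge C_1$ and divide the initial momenta into three regions. Sums over the points of $\omega\mathbb Z/Q$ converge, because $F$ and its derivatives decay rapidly.

The first region consists of the strips of half-width $\delta^{3/5}$ around the points of $\omega\mathbb Z/Q$ other than $\pm\omega$. There $d^2=O(\delta^{7/2})$ by \eqref{eq:d}. The contribution is $O(\delta^{41/10})=o(\delta^4)$.

The second region is $v<L\delta$. Its two strips contribute equally. For $p=\omega+\delta P$ we have
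\[
 w=p_*F''_*[\Delta+\delta(P+P_s)/2]+o(\varepsilon).
\]
Apply Lemma \ref{lem:ave}. The limit of $\overline{(P_s-P)^2(P_s+P)}$ is odd in $P$ and integrates to zero. The limit of $\overline{(P_s-P)^2}$ is $\ave{(P-\ave P)^2}+(P-\ave P)^2$, whose integral over the cylinder is $4\pi B$. The contribution is
\begin{equation}
 -4\pi Bp_*F''_*\,\delta^3\Delta+O(\delta^3\varepsilon/L)+o(\delta^3\varepsilon).
 \label{eq:Ein}
\end{equation}

In the remaining region \eqref{eq:zeta} holds, with $\zeta=O(\delta^2/v)$ and $d=O(\delta^2/u)$. Averaging the $s$-derivative of $e^{i(kq_s-n\tau_s)}$ gives
\[
 \overline{e^{i(kq_s-n\tau_s)}}=O(d/u)=O(\delta^2/u^2)\qquad\text{for }|k|\le2N,\ (k,n)\ne(0,0).
\]
Put $S=\sum_{k\ne0}|V_{kk}|^2=\frac12\delta^4[1+o(1)]$. The mean of $\overline{(p_s-p)^2}$ over $(q,\tau)$ is then
\[
 2S\Big[\frac1{(p-\omega)^2}+\frac1{(p+\omega)^2}\Big]+O\Big(\frac{\delta^5}{u^2v}+\frac{\delta^6}{u^4}\Big).
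\]
Replacing $w$ by $pF'(p)$ changes the integrand by $O(\delta^6/u^3)$, with a rapidly decaying factor. Near $\pm\omega$ we have $u=v\ge L\delta$ and $|pF'|\le C(\varepsilon+v)$, so all these errors integrate to $O(\delta^3\varepsilon/L)$. Elsewhere $v$ is bounded below and $u\ge\delta^{3/5}$, so they integrate to $O(\delta^{22/5}+\delta^{21/5})=o(\delta^4)$. Since $pF'$ is even, the main term is
\[
 -4\pi S\int_{|p-\omega|>L\delta}\frac{pF'(p)}{(p-\omega)^2}\,dp+o(\delta^4).
\]
We have $\pv pF'(p)(p-\omega)^{-1}dp=-\omega h(\omega)/\pi$. Integration by parts therefore shows that the last integral equals
\[
 -\frac{h(\omega)+\omega h'(\omega)}{\pi}+\frac{2\omega F'(\omega)}{L\delta}+O(L\delta).
\]
As $F'(\omega)=O(|\Delta|)$, the third region contributes
\begin{equation}
 2\delta^4[h(p_*)+p_*h'(p_*)]+O(\delta^3\varepsilon/L)+o(\delta^4).
 \label{eq:Eout}
\end{equation}

Add \eqref{eq:Epot}, \eqref{eq:Ein} and \eqref{eq:Eout}, and let $L\to\infty$. The result is
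\[
 K^{\rm c}\mathcal E=(1+2p_*a)\delta^4+(4B/\pi)p_*b\,\delta^3\Delta+o(\delta^3\varepsilon),
\]
which is \eqref{eq:E}.
\end{proof}

\vspace*{1em}
(8) We can now prove the theorems. For the pairs $(k,n)$ in (H2), the factors $1-K_kh(n\omega/k)$ in \eqref{eq:r} have fixed signs and are uniformly bounded away from zero near $(K^{\rm c},p_*)$.

\begin{proof}[Proof of Theorem \ref{th:shape}]
Put $\delta_1^2=\|V\|/2$ and $\mu=\max\{\delta_1^{7/2},\frac54\|W\|\}$, so that $V$ has size $(\delta_1,\mu)$. Self-consistency and Proposition \ref{pr:off} give $\|W\|=o(\mu)$. Hence $\mu=\delta_1^{7/2}$ and $\|W\|=o(\delta_1^{7/2})$. The same argument applies to a nonzero potential independent of $\tau$. There it contradicts $W=V$, which proves the last assertion of the theorem.

For a standing state, Proposition \ref{pr:diag} next gives $V_{kk}=o(\delta_1^2)$ for $k\ge2$. Thus $|V_{11}|=\frac12\delta_1^2[1+o(1)]$, and a shift of $\tau$ makes $V_{11}$ negative. So $V$ has size $(\delta,\delta^{7/2})$ and satisfies \eqref{eq:main}. Part (d) is now \eqref{eq:G11}. Part (b) holds because the first spatial harmonic of $V$ is $-K(M_x\cos q+M_y\sin q)$. Part (c) follows from the first claim of Lemma \ref{lem:ave}, since the librations of the pendulum fill an area $16$ in $(\vartheta,P)$.

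For (a), pass to the limit in \eqref{eq:inv}. Together with \eqref{eq:G}, this shows that $f$ is a weak solution. The moments $\iint e^{ikq}p^jf\,dq\,dp$ are bounded, and the time derivative of each is a polynomial in finitely many of them. They are therefore smooth, and so is $V$. A bounded weak solution of a transport equation with this smooth field is constant along the flow, after a change on a null set. In particular it conserves energy and Casimirs. The other claims follow from \eqref{eq:g}, the symmetries, the invariance of $dz$, Jensen's inequality for $F_T$, and weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
We use a Poincar\'e--Miranda argument at finite $T$ and then let $T\to\infty$. Put $\delta_0=\pi(\kappa+a\Delta)/(2Ab)$, so that $|\kappa|+|\Delta|=O(\delta_0)$. Parametrize symmetric potentials by
\begin{equation}
 V_{11}=-\frac{\delta^2}2,\qquad V_{kk}=\delta^{5/2}x_{kk}\quad(k\ge2),\qquad
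 V_{kn}=\frac{\delta^{7/2}x_{kn}}{8N(1+n^2)}\quad(0\le n\ne k,\ n+k\text{ even}),
 \label{eq:cube}
\end{equation}
with $\delta=\delta_0(1+x_0/2)$. The point $x=(x_0,(x_{kn}))$ ranges over a countable product $\mathcal C$ of intervals $[-1,1]$. This set is convex, and compact in the product topology. The map $x\mapsto V$ is continuous for $\|\cdot\|$. All these potentials have size $(\delta,\delta^{7/2})$ and satisfy \eqref{eq:main}.

To each coordinate $x_i$ we attach a function $H_i(x,f)$. For $x_0$ it is $-2G_{11}/\delta^2$. For $x_{kn}$ it is $G_{kn}$ multiplied by the sign of $1-K_kh(n\omega/k)$. By \eqref{eq:r}, \eqref{eq:G11} and Propositions \ref{pr:off} and \ref{pr:diag}, the following holds once $\delta_0$ is small:
\begin{equation}
 x_iH_i(x,f)>0\quad\text{whenever $|x_i|=1$ and $f$ is a mixed distribution for $x$.}
 \label{eq:face}
\end{equation}

For finite $T$, replace each $x_i$ by the point of $[-1,1]$ nearest to $x_i-H_i(x,F_T)$, where $F_T$ is computed from $x$. This map of $\mathcal C$ is continuous, by continuity of the finite-time flow and dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point $x^T$. Along a sequence $T\to\infty$ we have $x^T\to x$, and the corresponding $F_T$ converge weak-$*$ to a mixed distribution $f$ for $x$. Each $H_i$ converges as well. Hence $x_i$ is the point of $[-1,1]$ nearest to $x_i-H_i(x,f)$.

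By \eqref{eq:face} this is impossible when $|x_i|=1$. Therefore $|x_i|<1$ and $H_i(x,f)=0$ for all $i$. The remaining equations in \eqref{eq:G} hold by symmetry, so $f$ is a standing state. Theorem \ref{th:shape}(d) gives $\delta=\delta_0[1+o(1)]$.

For $\omega=|{\rm Im}\,\lambda|$, Eq.~\eqref{eq:lambda} gives $\kappa+a\Delta=b\,{\rm Re}\,\lambda+O(\kappa^2)$. The hypothesis then holds for a suitable $C_0$, and $\delta=(\pi/2A)\,{\rm Re}\,\lambda\,[1+o(1)]$. Theorem \ref{th:shape}(b) yields \eqref{eq:trapping}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:energy}]
Keep \eqref{eq:cube} and add a coordinate $x_0'\in[-1,1]$. With $\eta=1/(2+2|a|)$, determine $\delta$ and $\Delta$ from
\[
 (2Ab/\pi)\,\delta-\kappa-a\Delta=\eta\kappa x_0,\qquad \Delta+\xi\delta=\eta\kappa x_0' .
\]
Then $\Gamma\delta=\kappa(1+\eta x_0+a\eta x_0')$ lies between $\kappa/2$ and $3\kappa/2$, and $\Delta=O(\kappa)$. Attach the function $\mathcal E$ to $x_0'$. By \eqref{eq:G11} and \eqref{eq:E}, property \eqref{eq:face} still holds. The same argument gives a standing state with $\mathcal E=0$.

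Conversely, let a small standing state have $\mathcal E=0$. By the proof of Theorem \ref{th:shape}, Proposition \ref{pr:energy} applies, so $\Delta=-\xi\delta+o(\delta)$. Theorem \ref{th:shape}(d) then gives $\kappa=\Gamma\delta+o(\delta)>0$, and Theorem \ref{th:shape}(b) gives $M_x$.
\end{proof}

\vspace*{1em}
(9) The theorems apply to the case discussed in \cite{TPL,Reply}, namely
\[
 F(p)=Ce^{-\beta_2p^2/2-(\beta_4p^2/2)^2},\qquad \beta_2=-0.3,\quad\beta_4=3,\quad N=2,\quad K_2=0.5 .
\]
Here $F'=-9p(p^2-p_*^2)F$ with $p_*^2=1/30$. Put $x=\sqrt{3/2}\,p$ and $y_*=0.05$, so that $F$ is proportional to $\Psi(x)=e^{-(x^2-y_*)^2}$. For $c\ge0$ put $x_c=\sqrt{3/2}\,c$ and $y_c=x_c^2$. Writing $p^2-p_*^2=(p^2-c^2)+(c^2-p_*^2)$ in the definition of $h$, we find
\begin{equation}
 h(c)=3\,[m_2+(y_c-y_*)J(y_c)],\qquad
 J(y_c)=\frac2{Z_0}\,\pv_0^\infty\frac{x^2\Psi(x)}{x^2-y_c}\,dx,
 \label{eq:h}
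\end{equation}
where $Z_0=\int_{\mathbb R}\Psi\,dx$ and $m_2=Z_0^{-1}\int_{\mathbb R}x^2\Psi\,dx$. So (H1) holds with $K^{\rm c}=1/(3m_2)$. The velocity $c=jp_*$ corresponds to $y_c=0.05j^2$. We need four elementary facts.

First, $J>0$ for $y_c\le1/2$. This is clear at $y_c=0$. Otherwise let $\psi(y)=\sqrt y\,e^{-(y-y_*)^2}$, extended by zero to $y<0$. Then $Z_0J=\int_0^\infty[\psi(y_c+t)-\psi(y_c-t)]\,dt/t$. For $0<t<y_c$,
\[
 \log\frac{\psi(y_c+t)}{\psi(y_c-t)}\ge t\,\Big[\frac1{y_c}-4(y_c-y_*)\Big]>0 .
\]

Second, $J<0$ for $y_c\ge0.8$. The substitution $x\mapsto y_c/x$ gives
\begin{equation}
 \pv_0^\infty\frac{\varphi(x)}{x^2-y_c}\,dx=-\int_0^{x_c}\frac{\varphi(x)-\varphi(y_c/x)}{y_c-x^2}\,dx .
 \label{eq:invert}
\end{equation}
For $x^2=y_c/r$ with $r>1$ we have
\begin{equation}
 \log\frac{\Psi(y_c/x)}{\Psi(x)}<-2y_c(y_c-y_*)\Big(r-\frac1r\Big).
 \label{eq:ratio}
\end{equation}
For $\varphi=x^2\Psi$ the logarithm gains the term $2\log r\le r-1/r$. It stays negative because $2y_c(y_c-y_*)\ge1.2$.

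Third, $1.8<Z_0<2$ and $m_2<0.38$. These bounds follow from
\[
 0.9x^4-0.0225\le(x^2-y_*)^2\le x^4+0.0025
\]
and the Gamma-function values $\int e^{-x^4}dx=1.812\ldots$ and $\int x^2e^{-x^4}dx=0.612\ldots$, which give $\int x^2\Psi\,dx<0.68$.

Fourth, $J(0.2)<1$ and $J(0.45)<0.69$. By \eqref{eq:invert} with $\varphi=\Psi$,
\[
 1-J=\frac{2y_c}{Z_0}\int_0^{x_c}\frac{\Psi(x)-\Psi(y_c/x)}{y_c-x^2}\,dx .
\]
For $y_c\ge y_*$ the integrand is positive by \eqref{eq:ratio}. For $y_c=0.45$ and $x\le x_c/2$ we have $\Psi(x)>0.99$ and $\Psi(y_c/x)<0.05$. Hence $1-J>0.94\,x_c/Z_0>0.31$.

By the first two facts, $h(jp_*)>h(p_*)$ for $j=2,3$, while $h(jp_*)<h(p_*)$ for $j=0$ and $j\ge4$. This gives (H2) for $k=1$. By the last two facts, $h(p_*)<1.14$, $h(2p_*)<1.59$ and $h(3p_*)<1.97$. Thus $K_2h(jp_*)<1$ for all $j$, which gives (H2) for $k=2$. Finally $J(y_*)>0$ implies $a>0$, and hence $\Gamma>0$. Marginal modes can occur only at the zeros $0,\pm p_*$ of $F'$, and $h(0)<h(p_*)<1/K_2$. So $K^{\rm c}$ is indeed the instability threshold considered in \cite{TPL,Reply}.

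\vspace*{1em}
In summary, the disputed model has exact two-cluster solutions for every $K$ in an interval above $K^{\rm c}$. Their mean magnetization is exactly zero, yet they are spatially nonhomogeneous and their clusters stay trapped forever. They can be chosen with the mass, momentum and energy of the reference state. Small standing states with that energy exist only above $K^{\rm c}$, and their amplitude is asymptotically proportional to $(K-K^{\rm c})^2$. No small stationary ferromagnetic mixed state exists there, which agrees with the absence of a ferromagnetic transition at $K^{\rm c}$ observed in \cite{TPL}.

The continuous bifurcation to a third state, proposed in \cite{YB,Reply}, is thus established at the level of exact solutions. We have not proved that these solutions are unique or stable, or that a given perturbation of $F$ converges to one of them. The prefactors obtained here belong to standing states and may differ from those selected by an initial value problem. The analysis is local near $K^{\rm c}$ and does not locate the jump point $K^{\rm J}$.

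\end{document}
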